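\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On non-uniqueness for the anisotropic Calder\'on problem with global data in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that uniqueness fails in the Calder\'on problem for H\"older continuous metrics on exterior domains of $\R^n$, $n\geq 3$, when the measurements are made on the whole boundary. For every $N$, we construct $N$ metrics which are Euclidean outside a spherical shell, are H\"older continuous of every order $\alpha<1$, and have the same global Dirichlet-to-Neumann map. No two of them are conformally equivalent. The same map is also realized by complete asymptotically Euclidean manifolds with $1,2,\dots,N$ ends, so the data determine neither the conformal class nor the topology. The examples come from a gauge invariance in which the conformal factor is a Green function and the point at infinity is moved to its pole. For smooth metrics, we deduce uniqueness in the same problem from the recent solution of the compact case.

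\vspace{0.5cm}

\noindent \textit{Keywords}. Anisotropic Calder\'on problem, Global data, Exterior domains, Unique continuation, Kelvin transform.

\noindent \textit{2020 Mathematics Subject Classification}. Primary 35R30; Secondary 35B60, 53C18, 58J32.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The anisotropic Calder\'on problem with global data}

The anisotropic Calder\'on problem asks whether a Riemannian metric is determined by its Dirichlet-to-Neumann map (DN map), up to a diffeomorphism fixing the boundary. For smooth metrics on compact manifolds of dimension $n\geq3$, a positive answer was recently given in \cite{OA1}. Below Lipschitz regularity the unique continuation principle fails, and Daud\'e, Kamran and Nicoleau \cite{DKN} turned this failure into counterexamples with H\"older continuous metrics.

The examples of \cite{DKN} have two limitations. First, a whole component of the boundary is inaccessible, and \cite[Remark 1.3]{DKN} explains why the method cannot reach global data. Second, the metrics are all conformal to each other. One may therefore ask whether a H\"older metric is determined when the whole boundary is accessible, and whether at least its conformal class, or the topology of the manifold, is always determined. We answer these questions negatively for complete manifolds with compact boundary, the setting of \cite{LaTU}. The answer is already negative for the exterior of a ball in $\R^n$.

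Throughout the paper $n\geq3$, $e$ is the Euclidean metric and $B$ is the open unit ball of $\R^n$. To a metric $g$ corresponds the conductivity $\sigma=\sqrt{|g|}\,g^{-1}$, and conversely $g=(\det\sigma)^{1/(n-2)}\sigma^{-1}$. The metric $h^{4/(n-2)}g$ has conductivity $h^2\sigma$. A function is \emph{harmonic} for $g$, or for $\sigma$, if it is a weak solution of $\dv(\sigma\nabla u)=0$.

We call a metric, or its conductivity, \emph{admissible} if it is positive definite, locally H\"older continuous of every order $\alpha<1$, and smooth outside a finite union of smooth compact hypersurfaces. Harmonic functions of an admissible metric are locally $C^{1,\alpha}$ for every $\alpha<1$, and are smooth wherever the metric is. An admissible manifold is \emph{asymptotically Euclidean} if, outside a compact set, it is a finite union of ends $\{|y|>R\}\subset\R^n$ with metrics $(1+O(|y|^{2-n}))\,e$.

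Let $(M,g)$ be such a manifold, with smooth compact boundary. For $f\in H^{1/2}(\partial M)$, the Dirichlet problem
\begin{equation}\label{Dir}
\Delta_g u=0 \ \text{ in } M,\qquad u=f \ \text{ on }\partial M,\qquad u\to0 \ \text{ at infinity}
\end{equation}
has exactly one weak solution. The \emph{global} DN map is defined by
\begin{equation}\label{DN}
\langle\Lambda_g f\,|\,\phi\rangle=\int_M\langle du,dw\rangle_g\,dVol_g,\qquad f,\phi\in H^{1/2}(\partial M),
\end{equation}
where $w\in H^1(M)$ is any compactly supported extension of $\phi$.

The main example is an exterior domain. By an \emph{obstacle} we mean a compact set $K\subset\R^n$ which is the closure of a smooth open set and has connected complement. We write $M_K=\R^n\setminus\operatorname{int}K$ and denote by $\Lambda_{g,K}$ the DN map of $(M_K,g)$. The inverse problem is the following.

\vspace{0.1cm}
\emph{Let $g_1,g_2$ be metrics on $M_K$ which are Euclidean outside a compact set. If $\Lambda_{g_1,K}=\Lambda_{g_2,K}$, is there a diffeomorphism $\Psi$ of $M_K$, equal to the identity on $\partial K$, such that $\Psi^*g_2=g_1$?}
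\vspace{0.1cm}

The gauge of \cite{DKN} replaces $g$ by $h^{4/(n-2)}g$, where $h$ is bounded, harmonic, and has the Cauchy data of the constant $1$ on the measured set. It is trivial in this problem, as it is in the compact one. Indeed, such an $h$ has zero flux at infinity, hence zero energy, hence is constant.

This obstruction disappears if $h$ has a pole and vanishes at infinity. The new metric is then singular in the original coordinates, but not intrinsically: the pole opens into a Euclidean end, while the original end closes up into an ordinary point. We call this transformation the \emph{Kelvin gauge}.

\begin{prop}\label{gauge}
Let $g$ be an admissible metric on $\R^n$ which is Euclidean outside a compact set and near a finite set $P\neq\emptyset$. Let $V\subset\R^n\setminus P$ be open. Assume that $h>0$ is harmonic on $\R^n\setminus P$ and satisfies
\[
h=1 \ \text{ on } V,\qquad h\to+\infty \ \text{ at each point of } P,\qquad h\to0 \ \text{ at infinity}.
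\]
Then $g_h=h^{4/(n-2)}g$ extends to a complete, admissible, asymptotically Euclidean metric on $(\R^n\cup\{\infty\})\setminus P$, with one end at each point of $P$. The Green functions of $g$ and $g_h$ coincide on $V\times V$. If any obstacle $K\subset V$ is removed, the global DN maps of $g$ and $g_h$ coincide.
\end{prop}

\begin{proof}
Near $p\in P$, B\^ocher's theorem gives $h=m|x-p|^{2-n}+O(1)$ with $m>0$. In the coordinate $y=(x-p)/|x-p|^2$ we obtain
\[
g_h=\big(m+O(|y|^{2-n})\big)^{4/(n-2)}e,
\]
which is an asymptotically Euclidean end after a dilation. Near infinity, put $y=x/|x|^2$. Then $h=|y|^{n-2}H(y)$ with $H$ harmonic near $y=0$, and $H(0)>0$ by comparison of $h$ with a multiple of $|x|^{2-n}$. Thus $g_h=H^{4/(n-2)}e$ is smooth and positive definite at $y=0$.

For $v\in H^1_{loc}$ and a test function $\varphi$ supported in $\R^n\setminus P$, the product rule and the harmonicity of $h$ give
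\begin{equation}\label{Liouville}
\int h^2\sigma\nabla(v/h)\cdot\nabla\varphi
=\int\sigma\nabla v\cdot\nabla(h\varphi)-\int\sigma\nabla h\cdot\nabla(v\varphi)
=\int\sigma\nabla v\cdot\nabla(h\varphi).
\end{equation}
Let $v$ solve (\ref{Dir}) on $(M_K,g)$ and put $u=v/h$. By (\ref{Liouville}), $u$ is harmonic for $g_h$ on $\R^n\setminus(K\cup P)$. Near $y=0$ it is the quotient of the Kelvin transforms of $v$ and $h$, so it is smooth and harmonic there too. It tends to $0$ at the points of $P$, because $v$ is bounded near them. Hence $u$ solves (\ref{Dir}) for $g_h$. Since $u=v$ and $g_h=g$ on $V$, the DN maps agree.

The same argument applies to the decaying solution of $-\dv(\sigma\nabla v)=F$ on $\R^n$, with $F\in C_0^\infty(V)$. It shows that the Green functions agree on $V\times V$.
\end{proof}

If $g$ is Lipschitz, unique continuation \cite{AKS} shows that no such $h$ exists when $V\neq\emptyset$. Our task is to construct a H\"older metric with many Green functions that are constant on one and the same ball.

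\subsection{Statement of the main results}

We say that two Riemannian manifolds are \emph{conformally equivalent} if there is a locally bi-Lipschitz homeomorphism between them which pulls back one metric to a positive multiple of the other almost everywhere. The homeomorphism is not required to fix the boundary. We write $\iota(x_1,\dots,x_n)=(x_1,\dots,x_{n-1},-x_n)$.

\begin{thm}\label{Main}
Let $n\geq3$ and $N\geq2$. There are admissible metrics $g_1,\dots,g_N$ on $\R^n$, invariant under $\iota$ and equal to $e$ outside the shell $\{1<|x|<2\}$, with the following properties.
\begin{enumerate}[(i)]
\item Their Green functions coincide on $B\times B$, and for every obstacle $K\subset B$,
\[
\Lambda_{g_1,K}=\Lambda_{g_2,K}=\dots=\Lambda_{g_N,K}.
\]
\item If $i\neq j$, then $(\R^n,g_i)$ and $(\R^n,g_j)$ are not conformally equivalent. Neither are $(M_K,g_i)$ and $(M_K,g_j)$, for any obstacle $K\subset B$.
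\end{enumerate}
\end{thm}

The topology is not determined either.

\begin{thm}\label{Ends}
Let $g_1$ be as in Theorem \ref{Main} and let $K\subset B$ be an obstacle. For each $k\in\{1,\dots,N\}$ there is a complete, connected, admissible, asymptotically Euclidean manifold with boundary $\partial K$ and exactly $k$ ends whose global DN map is $\Lambda_{g_1,K}$.
\end{thm}

The symmetry in Theorem \ref{Main} gives a counterexample in the half-space model of geophysical prospecting. There the surface is insulating away from the electrodes, so the grounded boundary used in \cite{DKN} is not available.

\begin{cor}\label{Half}
On $\{x_n\geq0\}$ there are $N$ admissible metrics, Euclidean outside a compact set and pairwise not conformally equivalent, whose Neumann Green functions coincide at all pairs of distinct points of $B\cap\{x_n\geq0\}$. In particular, they have the same Neumann-to-Dirichlet map on $B\cap\{x_n=0\}$.
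\end{cor}

The construction also has a consequence on compact manifolds. The Poisson embedding method \cite{LLS} and the proof in \cite{OA1} identify a point with the values that harmonic functions take there. This identification breaks down just below Lipschitz regularity, even when all boundary values are allowed.

\begin{cor}\label{Poisson}
There are an admissible metric on the closed unit ball and $N$ distinct interior points $p_1,\dots,p_N$ such that $u(p_1)=\dots=u(p_N)$ for every harmonic function $u\in H^1$.
\end{cor}

Finally, the non-uniqueness in Theorem \ref{Main} is caused by the low regularity and not by the non-compactness.

\begin{thm}\label{Smooth}
Let $K$ be an obstacle and let $g_1,g_2$ be smooth metrics on $M_K$ which are Euclidean outside a compact set. If $\Lambda_{g_1,K}=\Lambda_{g_2,K}$, then $g_1=\Psi^*g_2$ for a diffeomorphism $\Psi$ of $M_K$ equal to the identity on $\partial K$.
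\end{thm}

Theorem \ref{Smooth} is a short consequence of the main result of the preprint \cite{OA1}. None of our other results depends on \cite{OA1}.

\begin{rem}
In Theorem \ref{Main}, infinity does not play the role of a hidden grounded electrode. One may replace the condition $u\to0$ in (\ref{Dir}) by the condition that $u$ be bounded and carry no flux to infinity. If $u_f$ solves (\ref{Dir}), the new solution is $u_f+C(1-u_1)$, with $C=\langle\Lambda f\,|\,1\rangle/\langle\Lambda1\,|\,1\rangle$. The new DN map is $f\mapsto\Lambda f-C\Lambda1$. It is a function of $\Lambda$, so it is again the same for $g_1,\dots,g_N$.
\end{rem}

\begin{rem}
We do not settle the global Calder\'on problem for H\"older metrics on \emph{compact} manifolds. Our manifolds have no inaccessible boundary, but the presence of an end is essential to the proof.
\end{rem}

The proof of Theorem \ref{Main} goes as follows. We place a solution of Miller type in $\R^n$ in such a way that it vanishes on an open set and behaves like $x_1$ at infinity. A small copy of this configuration can be grafted onto a Green function, which then becomes constant on a ball and is unchanged far away. Inside that ball the conductivity can be modified freely, so the operation can be repeated with a new pole. We surround each pole by a layer which is not conformally flat, and the conformal capacities of these layers distinguish the resulting manifolds.

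\subsection{A brief history of related results}

For scalar conductivities in dimension $n\geq3$, global uniqueness is due to Sylvester and Uhlmann \cite{SU} in the smooth case and to Caro and Rogers \cite{CaRo} in the Lipschitz case. It has recently been extended to $W^{1,2}$ conductivities \cite{CJLT} and, in dimension three, to H\"older conductivities of order $\alpha>0.8147$ \cite{Liu}. For real analytic metrics, uniqueness was proved in \cite{LeU} under topological assumptions, and in \cite{LaTU} for complete manifolds with compact boundary. Smooth metrics on compact manifolds are treated in \cite{OA1}.

On the negative side, the examples of Greenleaf, Lassas and Uhlmann \cite{GLU} have global data but degenerate conductivities. The examples of \cite{DHKN,DEHKN} have global data and regular coefficients, but require a non-zero frequency or a potential. At zero frequency, two bounded measurable scalar conductivities with the same global DN map were constructed in dimension three in \cite{OA2}. This was extended to $W^{1,p}$, $p<2$, in \cite{W12}. We know of no earlier counterexample at zero frequency with global data and H\"older continuous, positive definite metrics.

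The works closest to ours are \cite{DKN} and \cite{OA2}. The idea of using a harmonic conformal factor which violates unique continuation is that of \cite{DKN}. Conformal factors with an interior source appear in \cite{OA2}. There the source is spread over a Cantor set and the conductivity is discontinuous, whereas here it is a point mass. Opening a point into a Euclidean end by means of a Green function is a classical device in conformal geometry \cite{Sch}. The failure of unique continuation for H\"older coefficients goes back to Pli\'s \cite{Pli}, Miller \cite{Mil} and Mandache \cite{Man}. Section \ref{SecMiller} is a variant of their constructions; see also \cite{KLP}.

\section{Counterexamples to uniqueness}

\subsection{A solution of Miller type on a cylinder}\label{SecMiller}

We need a counterexample to unique continuation which begins exactly as a single Fourier mode of the flat Laplacian, so we give the construction in full. Let $\T=\R/2\pi\mathbb{Z}$.

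\begin{lem}\label{Miller}
There are $T>0$, a symmetric positive definite matrix $A(t,x,y)$ and a function $u\in C^\infty(\R\times\T^2)$ such that $\dv(A\nabla u)=0$ and:
\begin{enumerate}[(i)]
\item $A=I$ and $u=e^{-t}\cos x$ for $t\leq0$, while $A=I$ and $u=0$ for $t\geq T$;
\item $A$ is smooth for $t\neq T$ and has modulus of continuity $Cd\log^2(1+1/d)$ for $d\le 1$;
\item $A$ and $u$ are invariant under the reflection $x\mapsto-x$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The function $u$.} Let $L\geq1$ be a large constant and $\nu(s)=s\log^2(1+s)$. Define $s=s(t)$ by $\dot s=\nu(s)/L$ and $s(0)=1$. Then $s\to\infty$ as $t$ tends to
\[
T=L\int_1^\infty\frac{ds}{\nu(s)}<\infty .
\]
Put $k_j=j^4$. Fix a smooth positive function $k$ on $[1,\infty)$ with $k=1$ near $s=1$ and $k=s^4$ for $s\geq2$. Fix also smooth functions $\chi,\eta,\beta:\R\to[0,1]$ such that
\begin{itemize}
\item $\chi=1$ on $[-\frac34,\frac34]$ and $\chi$ is supported in $[-\frac78,\frac78]$;
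\item $\eta=1$ on $[-\frac78,\frac78]$ and $\eta$ is supported in $(-1,1)$;
\item $\beta=0$ on $[-\frac14,\frac14]$ and $\beta=1$ outside $(-\frac34,\frac34)$.
\end{itemize}
Let $X_j=k_jx$ for odd $j$ and $X_j=k_jy$ for even $j$. For $0\leq t<T$ we set
\[
\Phi(t)=\int_0^tk(s(t'))\,dt',\qquad F_j=e^{-\Phi-j\beta(s-j)},\qquad \chi_j=\chi(s-j),\qquad u=\sum_{j\geq1}\chi_jF_j\cos X_j .
\]
Near $t=0$ we have $u=e^{-t}\cos x$. Moreover $\Phi=L\int_1^sk/\nu\geq cs^2-C$, and each derivative of $u$ is bounded by $e^{-\Phi}$ times a power of $s$. Hence $u$ extends smoothly by $0$ for $t\geq T$.

\emph{The diagonal part of $A$.} Let $I_j=\{s\geq1:|s-j|\leq1\}$. In the estimates below, derivatives are taken in $s$ and the constants are independent of $j$ and $L$. On $I_j$ we have $k/k_j\geq c_0>0$, and in $C^2(I_j)$ we have $k/k_j=1+O(1/j)$ and $\nu=O(j^2)$. Therefore
\[
\lambda_j:=-\frac{\dot F_j}{F_j}=k+\frac{j\nu}{L}\,\beta'(s-j)
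\quad\text{satisfies}\quad
\frac{\lambda_j}{k_j}=\frac{k}{k_j}+O\Big(\frac1{Lj}\Big)\ \text{ in } C^2(I_j).
\]
It follows that
\begin{equation}\label{aj}
a_j:=\frac{\ddot F_j}{k_j^2F_j}=\frac{\lambda_j^2-L^{-1}\nu\,\partial_s\lambda_j}{k_j^2}=\Big(\frac k{k_j}\Big)^2+O\Big(\frac1{Lj}\Big)\ \text{ in }C^1(I_j).
\end{equation}
For large $L$ we have $a_j\geq c_0^2/2$ on $I_j$. Define
\[
a=1+\sum_{j\text{ odd}}\eta(s-j)(a_j-1),\qquad b=1+\sum_{j\text{ even}}\eta(s-j)(a_j-1).
\]
In each sum the terms have disjoint supports, so $a,b\geq\min(1,c_0^2/2)$. Also $a=b=1$ near $t=0$. On the support of $\chi_j$, the coefficient in the direction of $X_j$ equals $a_j$. Hence
\begin{equation}\label{residual}
(\partial_t^2+a\partial_x^2+b\partial_y^2)u=\sum_jR_jF_j\cos X_j,\qquad R_j=\ddot\chi_j-2\lambda_j\dot\chi_j .
\end{equation}
Here $R_j=O(j^6/L)$ in $C^1(I_j)$, and $R_j$ is supported in $\{\frac34\leq|s-j|\leq\frac78\}$. These supports are pairwise disjoint.

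\emph{Removing the right-hand side.} On each component of the set $\{\frac34\leq|s-j|\leq\frac78\}$, exactly one other mode is present, with index $i=j+1$ or $i=j-1$. There $\chi_i=1$, $F_i=e^{-\Phi}$ and $F_j=e^{-\Phi-j}$, so that
\[
u=e^{-\Phi}(\cos X_i+\varepsilon\cos X_j),\qquad\varepsilon=e^{-j}\chi_j .
\]
Order the variables $x,y$ so that the one occurring in $X_i$ comes first, and let
\[
S=\begin{pmatrix}
k_i^{-2}\,(2\varepsilon\sin^2X_j-\cos X_i\cos X_j)&-2(k_ik_j)^{-1}\sin X_i\sin X_j\\[2pt]
-2(k_ik_j)^{-1}\sin X_i\sin X_j&0
\end{pmatrix}.
\]
Then
\[
S\,\nabla_{x,y}(\cos X_i+\varepsilon\cos X_j)=\big(k_i^{-1}\sin X_i\cos X_i\cos X_j,\ \ 2k_j^{-1}\sin^2X_i\sin X_j\big).
\]
The divergence of this field is $(\cos2X_i+2\sin^2X_i)\cos X_j=\cos X_j$. We therefore add $-e^{-j}R_jS$ to the $(x,y)$ block of $\operatorname{diag}(1,a,b)$, on each such component, and call the result $A$. By (\ref{residual}), $\dv(A\nabla u)=0$ for $0\le t<T$. The added terms are $O(j^6e^{-j}/L)$, so $A$ is uniformly positive definite once $L$ is large. We fix such an $L$ and extend $A$ and $u$ as in (i). The flux $A\nabla u$ is continuous, so the equation holds weakly across $t=T$.

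\emph{Regularity.} By (\ref{aj}) and the bound on $R_j$,
\[
|A-I|\leq C/s,\qquad|\nabla_{t,x,y}A|\leq C\log^2(1+s)\qquad(0\le t<T).
\]
Cut a segment of length $d\le1$ at the level $s=1/d$. On the part where $s\leq1/d$, the oscillation of $A$ is at most $Cd\log^2(1+1/d)$. On the rest it is at most $Cd$. This proves (ii). Finally, $u$ and the diagonal entries of $A$ are even in $x$ and the $xy$ entry is odd, which is (iii).
\end{proof}

\subsection{From the cylinder to Euclidean space}

From now on, a function or conductivity is called \emph{symmetric} if it is invariant under $\iota$. We write $\Pi=\{x_n=0\}$.

\begin{lem}\label{Model}
There are a symmetric admissible conductivity $\sigma_*$ on $\R^n$, a symmetric smooth function $u_*$ which is harmonic for $\sigma_*$, and a ball centred on $\Pi$, such that:
\begin{enumerate}[(i)]
\item $\sigma_*=I$ and $u_*=0$ on this ball;
\item $\sigma_*=I$ outside a compact set, and $u_*-x_1\to0$ at infinity.
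\end{enumerate}
\end{lem}

\begin{proof}
Write $x=(r\cos\theta,z,r\sin\theta)$ with $z\in\R^{n-2}$. In the half-space $\{(r,z):r>0\}$, let $D$ be a closed disc if $n=3$, and a thin closed tubular neighbourhood of a circle if $n\geq4$. Then $\partial D$ is diffeomorphic to $\T\times Y$, where $Y$ is a point if $n=3$ and $Y=S^{n-3}$ otherwise. We give $\partial D$ the product metric, with volume element $d\mu$, and denote by $y$ the variable in $\T$. Let $D^\circlearrowleft\subset\R^n$ be the solid of revolution generated by $D$.

\emph{Step 1: the exterior field.} Let $U$ be the Euclidean harmonic function outside $D^\circlearrowleft$ which vanishes on $\partial D^\circlearrowleft$ and satisfies $U-x_1\to0$ at infinity. By uniqueness, the solution of the same problem with $x_1+ix_n$ in place of $x_1$ is multiplied by $e^{i\phi}$ under the rotation of angle $\phi$ in $\theta$, and is conjugated under $\iota$. Hence $U=f(r,z)\cos\theta$ with $f$ real. The maximum principle in $\{x_1>0\}\setminus D^\circlearrowleft$ gives $f>0$, and Hopf's lemma gives $\nabla f\neq0$ on $\partial D$.

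The flow of $\nabla f/|\nabla f|^2$ thus provides coordinates $(\tau,\omega,\theta)\in[0,\delta]\times\partial D\times\T$ on an outer collar of $\partial D^\circlearrowleft$, with $\tau=f$. The three factors are mutually orthogonal. In these coordinates the Euclidean Dirichlet form is
\begin{equation}\label{form}
\int\big(p\,(\partial_\tau w)^2+Q(d_\omega w)+q\,(\partial_\theta w)^2\big)\,d\tau\,d\mu\,d\theta,
\end{equation}
where $p,q>0$ and the positive definite form $Q$ are smooth and independent of $\theta$. For any form of this type, $\tau\cos\theta$ is harmonic if and only if
\begin{equation}\label{pq}
\partial_\tau p=\tau q .
\end{equation}
In particular $\partial_\tau p>0$ for $\tau>0$.

\emph{Step 2: making the collar a flat cylinder.} Choose $\kappa>0$ with $\kappa\delta<\min p$. Let $\zeta(\tau)$ be smooth and non-decreasing, with $\zeta=0$ for $\tau\leq\delta/3$ and $\zeta=1$ for $\tau\geq2\delta/3$. For $0<\tau\le\delta$, we replace $p,q,Q$ by
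\[
\tilde p=\zeta p+(1-\zeta)\kappa\tau,\qquad\tilde q=\frac{\partial_\tau\tilde p}{\tau},\qquad\tilde Q=\zeta Q+(1-\zeta)\frac\kappa\tau\,|\cdot|^2_{\partial D}.
\]
Since
\[
\partial_\tau\tilde p=\zeta\,\partial_\tau p+(1-\zeta)\kappa+\zeta'(p-\kappa\tau)>0,
\]
this defines a smooth conductivity. It is unchanged for $\tau\geq2\delta/3$, and $U$ is still harmonic by (\ref{pq}). For $\tau<\delta/3$, put $\tau=e^{-t}$. The form (\ref{form}) becomes
\[
\kappa\int\big((\partial_tw)^2+|d_\omega w|^2_{\partial D}+(\partial_\theta w)^2\big)\,dt\,d\mu\,d\theta,
\]
and $U=e^{-t}\cos\theta$.

\emph{Step 3: inserting Lemma \ref{Miller}.} Fix $t_1>\log(3/\delta)$. For $t_1\leq t\leq t_1+T+1$, we use the conductivity $\kappa A(t-t_1,\theta,y)$ in the variables $(t,\theta,y)$, and keep $\kappa$ times the standard one in the factor $Y$. We replace $U$ by $e^{-t_1}u(t-t_1,\theta,y)$. The new function is smooth and harmonic, and it vanishes for $t\geq t_1+T$. We extend it by $0$ to the rest of the collar and to $D^\circlearrowleft$. Where it vanishes, any conductivity will do. We use a cut-off in $t$ to pass to the Cartesian identity matrix for $t\geq t_1+T+2$, and set $\sigma_*=I$ on $D^\circlearrowleft$.

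Every step is invariant under $\theta\mapsto-\theta$, which is the reflection $\iota$. Any small ball in $D^\circlearrowleft$ centred on $\Pi$ satisfies (i).
\end{proof}

The next lemma joins two nearby harmonic functions across the shell $\mathcal A=\{1<|x|<2\}$.

\begin{lem}\label{Glue}
Let $u_0=x_1$ or $u_0=|x|^{2-n}$. There is $\epsilon>0$ with the following property. Let $v,w$ be symmetric Euclidean harmonic functions near $\overline{\mathcal A}$, with the same flux through the unit sphere, such that
\[
\|v-u_0\|_{C^2(\overline{\mathcal A})}+\|w-u_0\|_{C^2(\overline{\mathcal A})}\leq\epsilon.
\]
Then there are a smooth symmetric conductivity on $\overline{\mathcal A}$, equal to $I$ near $\partial\mathcal A$, and a smooth symmetric function $u$, harmonic for this conductivity, such that $u=v$ near $|x|=1$ and $u=w$ near $|x|=2$.
\end{lem}

\begin{proof}
Let $u=w+\chi_0(v-w)$, where $\chi_0$ is a radial cut-off equal to $1$ near $|x|=1$ and to $0$ near $|x|=2$. Then $\Delta u\in C_0^\infty(\mathcal A)$ is $O(\epsilon)$, and its integral is zero because the fluxes agree. Bogovski\u{\i}'s solution of the divergence equation \cite[Section III.3]{Gal} gives $Z\in C_0^\infty(\mathcal A;\R^n)$ with
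\[
\dv Z=-\Delta u,\qquad\|Z\|_{L^\infty}\leq C\|Z\|_{W^{1,2n}}\leq C'\epsilon .
\]
Averaging $Z$ with its image under $\iota$ makes it invariant. For small $\epsilon$, the field $E=\nabla u$ is bounded away from zero, and
\[
\sigma=I+\frac{Z\otimes E+E\otimes Z}{|E|^2}-\frac{Z\cdot E}{|E|^4}\,E\otimes E
\]
is positive definite. Since $\sigma E=E+Z$, we have $\dv(\sigma\nabla u)=0$.
\end{proof}

\subsection{Green functions which are constant on a ball}

We first describe the layers that will distinguish the poles. Let $\gamma_0$ be the round metric on $S^{n-1}$. Let $\gamma_1$ be the metric of a non-round ellipsoid whose axes are the coordinate axes, transported to $S^{n-1}$ by a diagonal linear map. It is real analytic, invariant under $\iota$, and does not have constant curvature. Put $\vartheta(\xi)=\exp\big(4-\frac1{\xi(1-\xi)}\big)$ for $0<\xi<1$ and $\vartheta=0$ otherwise, and set
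\[
\gamma^\ell(s)=\gamma_0+\vartheta(s/\ell)(\gamma_1-\gamma_0).
\]
In the coordinates $x=p+d\,e^{s}\omega$, $\omega\in S^{n-1}$, the Euclidean Dirichlet form is
\[
d^{\,n-2}\int e^{(n-2)s}\big((\partial_sw)^2+|d_\omega w|^2_{\gamma_0}\big)\,ds\,d\omega .
\]
To \emph{insert a layer of length $\ell$ around $p$} is to replace $|d_\omega w|^2_{\gamma_0}$ by $|d_\omega w|^2_{\gamma^\ell(s)}$ in this form, for some small $d>0$. The new conductivity is smooth and differs from $I$ only for $0<s<\ell$. Its conformal class is that of $ds^2+\gamma^\ell(s)$. The function $|x-p|^{2-n}$ remains harmonic, because it depends only on $s$.

\begin{prop}\label{Green}
Let $\ell_1,\dots,\ell_N>0$. There are a symmetric admissible conductivity $\sigma$ on $\R^n$, equal to $I$ outside a compact set, a ball $V$ centred on $\Pi$ on which $\sigma=I$, and distinct points $p_1,\dots,p_N\in\Pi\setminus\overline V$ with the following properties.
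\begin{enumerate}[(i)]
\item For each $j$ there is a symmetric function $h_j>0$, harmonic on $\R^n\setminus\{p_j\}$, such that $h_j=1$ on $V$, $h_j\to0$ at infinity, and $h_j=m_j|x-p_j|^{2-n}$ near $p_j$ for some $m_j>0$.
\item On an open ball centred at $p_j$ and disjoint from $V$, the conductivity $\sigma$ is obtained from $I$ by inserting a layer of length $\ell_j$ whose closure lies in that ball.
\end{enumerate}
\end{prop}

\begin{proof}
We construct conductivities $\sigma_j$ and balls $V_j$ by induction, starting from $\sigma_0=I$ and $V_0=B$. At stage $j$, the properties (i) and (ii) will hold for the indices $1,\dots,j$ and the ball $V_j$, except that the functions $h_i$ are only required to be positive constants on $V_j$.

Assume that stage $j-1$ is complete. Let $p_j$ be the centre of $V_{j-1}$ and let $G$ be the Green function of $\sigma_{j-1}$ with pole $p_j$. It is symmetric, and we normalize it so that $G=|x-p_j|^{2-n}+H$ near $p_j$, with $H$ smooth and harmonic. We now make three changes, all inside $V_{j-1}$. They do not affect the harmonicity of $h_1,\dots,h_{j-1}$, which are constant there, and they do not touch the earlier layers.

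\emph{First change: an exact pole.} As $r\to0$, the function $w(x)=r^{n-2}G(p_j+rx)$ tends to $v=|x|^{2-n}$ in $C^2(\overline{\mathcal A})$, and $v$ and $w$ have the same flux. We apply Lemma \ref{Glue} and scale back. This changes the conductivity in $\{r<|x-p_j|<2r\}$ and changes $G$ in $\{|x-p_j|<2r\}$. Afterwards, $G=|x-p_j|^{2-n}$ and the conductivity is $I$ on the ball $\{|x-p_j|<r\}$.

\emph{Second change: a ball where $G$ is constant.} Let $x_0=p_j-(r/2,0,\dots,0)$. Then $\nabla G(x_0)$ is a positive multiple of $(1,0,\dots,0)$. With $u_*$ as in Lemma \ref{Model}, the functions
\[
w(x)=\frac{G(x_0+r'x)-G(x_0)}{r'\,\partial_1G(x_0)},\qquad v(x)=\frac{u_*(Rx)}{R}
\]
tend to $x_1$ in $C^2(\overline{\mathcal A})$ as $r'\to0$ and $R\to\infty$. Both have zero flux, since each extends across the unit ball as a harmonic function for some conductivity. Fix $r'<r/10$ small and $R$ large. In the variable $x$, we use the conductivity $\sigma_*(Rx)$ and the function $v$ for $|x|\leq1$, the output of Lemma \ref{Glue} for $1\leq|x|\leq2$, and $I$ and $w$ beyond. After scaling back, the conductivity and $G$ are changed only in the ball of radius $2r'$ about $x_0$. By Lemma \ref{Model}(i), this ball contains a ball $V_j$, centred on $\Pi$, on which the conductivity is $I$ and $G$ is constant.

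\emph{Third change: the layer.} We insert a layer of length $\ell_j$ around $p_j$, inside $\{|x-p_j|<r/8\}$. This leaves $G$ harmonic.

Let $\sigma_j$ be the resulting conductivity and let $h_j$ be the modified function $G$. It is harmonic away from $p_j$, tends to $+\infty$ at $p_j$ and tends to $0$ at infinity. It is therefore positive, by the maximum principle. This completes the induction. We take $\sigma=\sigma_N$ and $V=V_N$, and divide each $h_j$ by its value on $V$.
\end{proof}

\subsection{Proofs of the non-uniqueness results}

For the layer $\mathcal L_\ell=([0,\ell]\times S^{n-1},\,ds^2+\gamma^\ell(s))$, we define the conformal capacity
\[
\operatorname{cap}(\mathcal L_\ell)=\inf\int_{\mathcal L_\ell}|dw|^n\,dVol .
\]
The infimum is taken over Lipschitz functions equal to $0$ on one boundary sphere and to $1$ on the other. It is invariant under conformal equivalence.

\begin{lem}\label{Layer}
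There are constants $C,\ell_0>0$ such that $C^{-1}\ell^{1-n}\leq\operatorname{cap}(\mathcal L_\ell)\leq C\ell^{1-n}$ for all $\ell>0$. For $\ell\geq\ell_0$, no non-empty open subset of $\mathcal L_\ell$ is conformally equivalent to an open subset of Euclidean space.
\end{lem}

\begin{proof}
The metrics $\gamma^\ell(s)$ are uniformly comparable with $\gamma_0$. The upper bound follows by taking $w=s/\ell$, and the lower bound from H\"older's inequality on the segments $[0,\ell]\times\{\omega\}$.

Let $W$ denote the Cotton tensor if $n=3$ and the Weyl tensor if $n\geq4$. A product $\R\times(S^{n-1},\gamma)$ is locally conformally flat only if $\gamma$ has constant curvature \cite[1.167]{Bes}. Hence $W\not\equiv0$ for $ds^2+\gamma_1$. As $\ell\to\infty$, the metric of $\mathcal L_\ell$ on $\{|s-\ell/2|\leq1\}$ converges smoothly to this product, after a translation in $s$. So $W\not\equiv0$ on $\mathcal L_\ell$ for large $\ell$. The metric is real analytic in the interior of $\mathcal L_\ell$, so $W\neq0$ on a dense set. Finally, a bi-Lipschitz conformal map between smooth metrics is a smooth conformal diffeomorphism \cite{LS}. An open set as in the statement would therefore have $W=0$.
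\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Lemma \ref{Layer}, we can choose $\ell_1,\dots,\ell_N\geq\ell_0$ such that the capacities of the layers $\mathcal L_{\ell_j}$ are all different. We apply Proposition \ref{Green} and translate along $\Pi$ so that $V$ is centred at $0$. Let $g$ be the metric corresponding to $\sigma$, and let
\[
M_j=(\R^n\cup\{\infty\})\setminus\{p_j\},\qquad g_{h_j}=h_j^{4/(n-2)}g .
\]
By Proposition \ref{gauge}, all the manifolds $(M_j,g_{h_j})$ give the same measurements in $V$. It remains to put them in the stated form and to distinguish them.

\emph{Coordinates.} Let $J(x)=x/|x|^2$ and $\Theta_j(x)=J(J(x)-J(p_j))$. This M\"obius transformation commutes with $\iota$, sends $p_j$ to $\infty$, and satisfies
\[
\Theta_j(x)=x+O(|x|^2)\ \text{ near }0,\qquad\Theta_j^*e=|p_j|^4\,|x-p_j|^{-4}e .
\]
Let $\chi_1$ be a radial cut-off equal to $1$ on $B$ and supported in $2B$. As $r\to0$, the map
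\[
\tilde\Theta_j(x)=\Theta_j(x)+\chi_1(x/r)\,(x-\Theta_j(x))
\]
tends to $\Theta_j$ in the $C^1$ topology on the sphere. We fix $r$ so small that $2rB\subset V$ and every $\tilde\Theta_j$ is a diffeomorphism from $M_j$ onto $\R^n$. Each $\tilde\Theta_j$ is the identity on $rB$. Since $h_j=m_j|x-p_j|^{2-n}$ near $p_j$, the metric $\hat g_j=(\tilde\Theta_j)_*g_{h_j}$ equals $e$ on $rB$. It also equals $\kappa_j^2e$ on $\{|x|\geq R\}$, for some constants $\kappa_j>0$ and a common $R>r$.

\emph{Scaling.} Choose $\lambda$ with $\lambda r/2\geq R\max_j\kappa_j$. We multiply $g$, and hence every $\hat g_j$, by a smooth positive radial function which equals $\lambda^2$ on $(r/2)B$ and $1$ outside a compact subset of $rB$. The functions $h_j$ remain harmonic, because they are constant on $V$. So Proposition \ref{gauge} still applies.

Put $\varrho=2/(\lambda r)$, so that $\varrho\kappa_jR\leq1$. Since $r/2<R<2/(\varrho\kappa_j)$, there is a radial diffeomorphism $\varphi_j$ of $\R^n$ such that
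\[
\varphi_j(y)=\frac r2\,y\ \text{ for }|y|\leq1,\qquad\varphi_j(y)=\frac y{\varrho\kappa_j}\ \text{ for }|y|\geq2 .
\]
We define $g_j=\varphi_j^*(\varrho^2\hat g_j)$. This metric is admissible, is invariant under $\iota$, and equals $e$ for $|y|\leq1$ and for $|y|\geq2$. Neither the constant $\varrho$ nor the identification of $B$ with $(r/2)B\subset V$ depends on $j$. Hence (i) follows from Proposition \ref{gauge}.

\emph{Conformal inequivalence.} Let $M$ be $\R^n$ or $M_K$. Call an interior point of $(M,g_j)$ \emph{flat} if it has a neighbourhood conformally equivalent to an open subset of Euclidean space. Denote the set of flat points by $\mathcal F_j$.

We read $\mathcal F_j$ in $M_j$, where the end is a punctured neighbourhood of $p_j$. By Lemma \ref{Layer}, the closed layer around $p_j$ contains no flat point. By Proposition \ref{Green}(ii), the punctured ball inside this layer is flat, and so is a collar just outside it. Consequently, the punctured ball is the only component $\mathcal U_j$ of $\mathcal F_j$ whose closure in $M$ is not compact. The closed layer is the only component of $M\setminus\mathcal F_j$ which meets $\overline{\mathcal U_j}$.

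A conformal equivalence from $(M,g_i)$ to $(M,g_j)$ maps $\mathcal F_i$ onto $\mathcal F_j$. It therefore maps $\mathcal U_i$ onto $\mathcal U_j$, and the layer around $p_i$ onto the layer around $p_j$. Thus $\operatorname{cap}(\mathcal L_{\ell_i})=\operatorname{cap}(\mathcal L_{\ell_j})$, and $i=j$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ends}]
We keep the metric $g$ of the preceding proof, as modified in the scaling step. The function $h=(h_1+\dots+h_k)/k$ satisfies the assumptions of Proposition \ref{gauge} with $P=\{p_1,\dots,p_k\}$. We remove the obstacle $(r/2)K$ from $(\R^n\cup\{\infty\})\setminus P$, use the metric $\varrho^2g_h$, and identify the boundary with $\partial K$ by the dilation. This manifold has $k$ ends. By Proposition \ref{gauge}, its DN map does not depend on $k$, and for $k=1$ it is $\Lambda_{g_1,K}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Half}]
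We restrict $g_1,\dots,g_N$ to $\{x_n\geq0\}$. If $G_j$ is the Green function of $(\R^n,g_j)$, then by symmetry the Neumann Green function is $G_j(x,y)+G_j(x,\iota y)$. For $x,y\in B$ this does not depend on $j$. A conformal equivalence between two of the half-spaces preserves $\Pi$, and so extends by reflection to $\R^n$. This is excluded by Theorem \ref{Main}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Poisson}]
Take $\sigma$, $V$, $p_j$ and $h_j$ from Proposition \ref{Green}, let $g$ be the corresponding metric, and let $K\subset V$ be a closed ball. Let $v_f$ solve (\ref{Dir}) on $(M_K,g)$, and let $v_1>0$ be the solution with $f=1$. As in the proof of Proposition \ref{gauge}, the metric $v_1^{4/(n-2)}g$ is admissible on $X=M_K\cup\{\infty\}$, and its harmonic functions in $H^1(X)$ are the quotients $v_f/v_1$. The manifold $X$ is diffeomorphic to a closed ball.

The function $h_i-h_j$ vanishes near $K$ and satisfies
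\[
-\dv(\sigma\nabla(h_i-h_j))=\mu_i\delta_{p_i}-\mu_j\delta_{p_j},
\]
where the constants $\mu_j$ are positive. Both $h_i-h_j$ and $v_f$ are $O(|x|^{2-n})$ at infinity, with gradients $O(|x|^{1-n})$. Green's formula therefore gives $\mu_iv_f(p_i)=\mu_jv_f(p_j)$ for every $f$. We divide this by the same identity for $f=1$.
\end{proof}

\section{Uniqueness for smooth metrics}

We use the following result, which is Corollary 1.2 of \cite{OA1}.

\vspace{0.1cm}
\emph{Let $X$ be a smooth compact connected manifold of dimension $n\geq3$ with non-empty smooth boundary. If two smooth metrics $\hat g_1,\hat g_2$ on $X$ have the same DN map, in the weak sense (\ref{DN}), then $\hat g_1=\Psi^*\hat g_2$ for a smooth diffeomorphism $\Psi$ of $X$ fixing $\partial X$ pointwise.}

\begin{proof}[Proof of Theorem \ref{Smooth}]
Let $\Lambda=\Lambda_{g_1,K}=\Lambda_{g_2,K}$. For smooth $f$, we regard $\Lambda f$ as a density on $\partial K$. Let $v^j_f$ solve (\ref{Dir}) for $g_j$, and let $w_j=v^j_1>0$. As in the proof of Proposition \ref{gauge}, the metric $\hat g_j=w_j^{4/(n-2)}g_j$ is smooth on the compact manifold $X=M_K\cup\{\infty\}$, and the harmonic extension of $f$ is $v^j_f/w_j$. Its flux is
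\[
w_j\sigma_j\nabla v_f^j-v_f^j\sigma_j\nabla w_j,
\]
where $\sigma_j$ is the conductivity of $g_j$. Since $w_j=1$ on $\partial K$, the DN map of $\hat g_j$ is $f\mapsto\Lambda f-f\Lambda1$, which does not depend on $j$. Hence $\hat g_1=\Psi^*\hat g_2$ for a diffeomorphism $\Psi$ of $X$ fixing the boundary.

By (\ref{Liouville}), the functions $1/w_1$ and $(1/w_2)\circ\Psi$ are harmonic for $\hat g_1$ on the connected set $X\setminus\{\infty,\Psi^{-1}(\infty)\}$. Both have boundary value $1$ and boundary flux $-\Lambda1$. By unique continuation for smooth metrics, they coincide. The first is unbounded near $\infty$, and the second is unbounded only near $\Psi^{-1}(\infty)$, so $\Psi(\infty)=\infty$. Thus $\Psi$ restricts to a diffeomorphism of $M_K$, and
\[
\Psi^*g_2=(w_2\circ\Psi)^{-4/(n-2)}\,\Psi^*\hat g_2=w_1^{-4/(n-2)}\,\hat g_1=g_1 .\qedhere
\]
\end{proof}

\end{document}
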